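\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Cst}{\mathsf C}
\newcommand{\Pp}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}

\title[Generic indecomposability up to constant summands]{Arbitrary Multi-Parameter Persistence Modules are Generically Indecomposable up to Constant Summands}
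\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer and Scoccola showed that, for $n\geq2$, every finitely presentable $n$-parameter persistence module is a limit of indecomposables in the interleaving distance. We remove all finiteness hypotheses from this theorem. Our first main result is that an arbitrary functor $\R^n\to\Vect$ is a limit of indecomposables if and only if it has no nonzero constant summand, or is at distance zero from the constant module of rank one. Our second main result implies that, in the complete metric space of all q-tame modules, a generic module is the direct sum of a constant module and a single indecomposable. The exceptions form a $\sigma$-porous set, with an absolute porosity constant. We also confirm the conjecture of Bauer and Scoccola that their density and openness theorems hold for the presentation distances. These results come from one discrete statement: every representation of $\Z^n$ without constant summands is the restriction to $108\Z^n$ of an indecomposable.
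\end{abstract}

\maketitle

\section{Introduction}

A pointwise finite dimensional one-parameter persistence module is a direct sum of interval modules \cite{CB}, and these summands move only slightly when the module is perturbed in the interleaving distance $d_I$. Passing to the observable category extends both facts to q-tame modules \cite{CCS,CSGO}, a class that is closed under metric limits.

With $n\geq 2$ parameters, decompositions are unstable. Bauer and Scoccola \cite[Theorems A and B]{BS} proved that, among \emph{finitely presentable} modules, the indecomposables are dense and the nearly indecomposable modules are open. Bauer, Gusel, and Scoccola \cite{BGS} then showed that the observable category of q-tame $n$-parameter modules is Krull--Schmidt and metrically complete. Together, these works show that indecomposability is generic in the metric closure of the finitely presentable modules \cite[Remark 1.5]{BS}. To our knowledge, this is the strongest earlier result of its kind. That closure, however, is nowhere dense in the space of q-tame modules (see the discussion below). This leaves the following questions.

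\begin{enumerate}[(i)]
\item Which persistence modules are limits of indecomposables?
\item How does a generic q-tame module decompose, and how small is the set of exceptions?
\item Do the theorems of \cite{BS} hold for the finer presentation distances of \cite{BL}, as conjectured in the introduction of \cite{BS}?
\end{enumerate}

Theorems \ref{A}, \ref{B}, and \ref{C} answer these questions in turn.

\head{Contributions}
Fix a field $\kk$. A \emph{module} is a functor $\R^n\to\Vect$, where $\Vect$ is the category of all $\kk$-vector spaces, of any dimension. Let $\Cst$ be the constant module with value $\kk$. A module is \emph{reduced} if it has no direct summand isomorphic to $\Cst$. For example, finitely presentable modules are reduced. Every module $M$ is the direct sum of a constant module and a reduced module $M^\circ$, which is unique up to isomorphism (Lemma \ref{constant}).

\begin{mainthm}\label{A}
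Let $n\geq2$ and let $M:\R^n\to\Vect$ be any module.
\begin{enumerate}
\item The module $M$ is a limit of indecomposables in the interleaving distance if and only if $M$ is reduced or $d_I(M,\Cst)=0$.
\item If $M$ is reduced and $\eps>0$, there is an indecomposable $N$ with $d_I(M,N)\leq\eps$ that is an extension from the grid $\frac{\eps}{216}\Z^n$ and satisfies
\[\sup_x\dim N(x)\leq \sup_x\dim M(x)+2n+1.\]
One can take $N$ pointwise finite dimensional if $M$ is q-tame, and finitely presentable if $M$ is finitely presentable.
\end{enumerate}
\end{mainthm}

The mesh of the grid does not depend on $M$, $n$, or $\kk$. This uniformity leads to our second theorem, for which we need two definitions.

A module $M$ is \emph{metrically indecomposable} if $d_I(M,0)>0$ and, whenever $d_I(M,A\oplus B)=0$, one of $A$ and $B$ is at distance zero from $0$. A finitely presentable module with this property is indecomposable. For q-tame modules, the property is indecomposability in the observable category (Section \ref{consequences}).

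A subset $D$ of a metric space is \emph{$\alpha$-porous} if there is $r_0>0$ such that every open ball of radius $r\leq r_0$ contains an open ball of radius $\alpha r$ disjoint from $D$. A countable union of porous sets is \emph{$\sigma$-porous}. Such a set is meagre, and in a Euclidean space it also has measure zero \cite{Za}.

\begin{mainthm}\label{B}
Let $n\geq2$. Let $\mathcal X$ be any of the following spaces, metrized by $d_I$, with modules at distance zero identified:
\begin{enumerate}[(a)]
\item the finitely presentable modules, or their closure among the q-tame modules;
\item all q-tame modules;
\item all modules of pointwise dimension at most $\kappa$, for an infinite cardinal $\kappa$.
\end{enumerate}
Then the set of $M\in\mathcal X$ for which $M^\circ$ is not metrically indecomposable is a countable union of $\frac1{1728}$-porous sets.
\end{mainthm}

\begin{cor}\label{generic}
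Let $n\geq 2$. The complete metric space of isomorphism classes in the observable category of q-tame $n$-parameter modules has a dense $G_\delta$ subset consisting of objects $\Cst^c\oplus N$ with $c$ finite and $N$ indecomposable.
\end{cor}

The third theorem says that a finitely presentable module can be made indecomposable by an arbitrarily small motion of the labels of one fixed, generally non-minimal, presentation.

\begin{mainthm}\label{C}
Let $n\geq2$ and let $M$ be finitely presentable. There is a family of presentation matrices, indexed by $t\geq0$, with a fixed finite underlying matrix and with labels that are affine functions of $t$, such that the presented modules $N_t$ satisfy $N_0\cong M$ and $N_t$ is indecomposable for every $t>0$.
\end{mainthm}

As in \cite{BS}, a module is \emph{$\eps$-indecomposable} if it is the direct sum of an indecomposable and a module that is $\eps'$-trivial for some $\eps'<\eps$. The next corollary is the statement of the main theorems of \cite{BS} with $d_I$ replaced by the presentation distance $d_I^p$.

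\begin{cor}\label{presentation}
Let $n\geq2$, $p\in[1,\infty]$, and $\eps>0$. Among finitely presentable modules with the distance $d_I^p$, the indecomposables are dense, and the $\eps$-indecomposables are open and dense.
\end{cor}

\head{Discussion}
To see that the closure of the finitely presentable modules is nowhere dense, let $B$ be the direct sum of the indicator modules of the cubes $(j,-j,0,\dots,0)+[0,\eps)^n$, for $j\in\Z$. For any q-tame $M$, the q-tame module $M\oplus B$ is within $\eps/2$ of $M$. It is at distance at least $\eps/2$ from every finitely presentable module, since such a module vanishes wherever one coordinate is sufficiently negative.

The idea of tacking summands together by a thin connecting module is due to \cite{BS}. There, summands are attached one at a time, each on a finer grid, so the number of summands must be finite and the final mesh depends on it. Our construction treats the whole module at once and never decomposes it. Encoding a configuration of subspaces along an antidiagonal is a standard device; see \cite[Section 8]{BoL}. Our Refinement Lemma is related to the theorems of Buchet and Escolar \cite{BE1,BE2}, which realize a module as a slice of an indecomposable with one more parameter. Here the number of parameters is unchanged.

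The only deep result used in Theorems \ref{A}--\ref{C} is a theorem of G\"obel and May \cite{GM} on infinite dimensional vector spaces. It is not needed for q-tame modules.

Two natural strengthenings are false. First, the exceptional set in Theorem \ref{B} is dense, since one can always add small summands. Second, one cannot ask for $\End(N)=\kk$ in Theorem \ref{A}. Indeed, let $M=\Pp_0\oplus\Pp_1$ be free on generators at $(0,\dots,0)$ and $(1,\dots,1)$. Identifying $\Pp_1[1]$ with $\Pp_0$ gives a morphism $\theta:M[1]\to M$ of rank one on colimits. If $N$ is $\frac12$-interleaved with $M$, then the composite $N\to M[\frac12]\to M[-\frac12]\to N$ obtained from $\theta$ has rank one on the two-dimensional space $\colim N$, so it is not a scalar.

We have not optimized the numerical constants. We also do not treat the variant of Corollary \ref{presentation} in which the size of the nearly trivial summand is itself measured by $d^p_I$.

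\head{Structure of the paper}
Section \ref{background} fixes notation. Sections \ref{dense} and \ref{porous} contain the proofs of Theorems \ref{A} and \ref{B}. Theorem \ref{C} and the corollaries are proved in Section \ref{consequences}. Two background lemmas are proved in Appendix \ref{standard}.

\section{Background}\label{background}

\head{Persistence modules}
We give $\R^n$ and $\Z^n$ the product order. We write $a<b$ if $a\leq b$ and $a\neq b$, and $e_i$ for the standard basis vectors. A number $s$ also denotes the vector $(s,\dots,s)$. Floors and ceilings are taken coordinatewise. A \emph{$\Z^n$-module} is a functor $\Z^n\to\Vect$, and it is \emph{reduced} if it has no nonzero constant summand. Structure morphisms are denoted $\varphi_{a,b}$. A module is \emph{indecomposable} if it is nonzero and its only idempotent endomorphisms are $0$ and $1$.

Let $\Pp_a$ be the indicator module of $\{b:b\geq a\}$. A module is \emph{finitely presentable} if it is the cokernel of a morphism between finite sums of modules $\Pp_a$. Such a morphism is a \emph{presentation matrix}: a matrix over $\kk$ whose rows and columns are labelled by the indices $a$. The $\Z^n$-modules are the $\Z^n$-graded modules over the Noetherian ring $\kk[x_1,\dots,x_n]$. Hence subquotients of finitely presentable $\Z^n$-modules are finitely presentable.

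\head{Interleavings}
Let $M[s](x)=M(x+s)$, and for $s\geq0$ let $\eta_s:M\to M[s]$ be given by the structure morphisms. A \emph{$\delta$-interleaving} is a pair $f:M\to N[\delta]$, $g:N\to M[\delta]$ with $g[\delta]f=\eta_{2\delta}$ and $f[\delta]g=\eta_{2\delta}$. The distance $d_I(M,N)$ is the infimum of the $\delta$ for which one exists. A module is \emph{$s$-trivial} if $\eta_s=0$. It is \emph{q-tame} if all components of $\eta_s$ have finite rank for every $s>0$.

\head{Extensions and dilations}
Let $\sigma:\Z\to\R$ be non-decreasing and unbounded in both directions, and let $\sigma^\flat(x)=\max\{j:\sigma(j)\leq x\}$. We apply both maps coordinatewise. For a $\Z^n$-module $X$, define $\sigma_*X(x)=X(\sigma^\flat x)$. The functor $\sigma_*$ is exact and sends $\Pp_a$ to $\Pp_{\sigma(a)}$. It therefore acts on presentation matrices by applying $\sigma$ to the labels.

If $\sigma$ is strictly increasing, then $\sigma_*$ is fully faithful: by naturality, a morphism $\sigma_*X\to\sigma_*X'$ has the same component at $x$ as at $\sigma\sigma^\flat x$. For $\sigma(j)=hj$, we write $\widehat X$ for $\sigma_*X$ and call it the \emph{extension from the grid $h\Z^n$}. Similarly, the \emph{dilation} $X^{(m)}(y)=X(\lfloor y/m\rfloor)$ is an exact, fully faithful functor on $\Z^n$-modules, and it preserves finite presentability.

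Direct summands are the images of idempotents. Thus, if $F$ is any of the additive fully faithful functors in this paper, every summand of $FX$ is isomorphic to $FX'$ for a summand $X'$ of $X$.

\head{Tops and socles}
For a $\Z^n$-module $X$, let
\[
\rad X(a)=\sum_{b<a}\im\varphi_{b,a},\qquad \tp X=X/\rad X,\qquad \soc X(a)=\bigcap_{b>a}\ker\varphi_{a,b}.
\]
These are additive functors of $X$. The top of $X^{(m)}$ is $\tp X(a)$ at the point $ma$, and its socle is $\soc X(a)$ at the point $ma+m-1$. Both vanish at all other points.

\head{Constant summands and rigid subspaces}
For a module $M$, let $I(M)$ be the image of the canonical map $\lim M\to\colim M$.

\begin{lem}\label{constant}
Every module has a decomposition $M\cong (I(M)\otimes\Cst)\oplus M^\circ$ with $M^\circ$ reduced, and $M$ is reduced if and only if $I(M)=0$. Two modules $M$ and $N$ are $\delta$-interleaved if and only if $I(M)\cong I(N)$ and $M^\circ$ and $N^\circ$ are $\delta$-interleaved.
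\end{lem}

Taking $\delta=0$ gives the uniqueness of $M^\circ$. The lemma also shows that a module at finite distance from a reduced module is reduced.

\begin{lem}\label{rigid}
Every vector space $V$ has five subspaces $V_0,\dots,V_4$ such that every linear map $V\to V$ preserving each $V_j$ is a scalar.
\end{lem}

\section{Indecomposables are dense}\label{dense}

In Section \ref{proofA} we state the Refinement Lemma and deduce Theorem \ref{A} from it. Sections \ref{corners} and \ref{marking} develop the two constructions needed for the lemma, which is proved in Section \ref{proofref}.

\subsection{Proof of Theorem \ref{A}}\label{proofA}

\begin{lem}[Refinement Lemma]\label{refinement}
Let $n\geq2$ and let $X$ be a reduced $\Z^n$-module. There is an indecomposable $\Z^n$-module $N$ with $N(108a)\cong X(a)$ naturally in $a\in\Z^n$, and with $\sup\dim N\leq\sup\dim X+2n+1$. If $X$ is pointwise finite dimensional, or finitely presentable, then so is $N$.
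\end{lem}

We pass from $\R^n$ to $\Z^n$ by the smoothing construction of \cite{CSGO}.

\begin{lem}\label{discretize}
Let $M$ be a module, let $r>0$, and define $X(a)=\im\big(M(ra)\to M(ra+r)\big)$ for $a\in\Z^n$. Let $m\geq1$ and let $Y$ be a $\Z^n$-module with $Y(ma)\cong X(a)$ naturally in $a$. Then $M$ is $2r$-interleaved with the extension $\widehat Y$ of $Y$ from the grid $\frac rm\Z^n$.
\end{lem}

\begin{proof}
For $x\in\R^n$ let $a=\lceil x/r\rceil$. This is monotone in $x$, and $x\leq ra\leq x+r$. Define morphisms by
\begin{align*}
f_x&: M(x)\to M(ra)\twoheadrightarrow X(a)\cong\widehat Y(ra)\to\widehat Y(x+2r),\\
g_x&:\widehat Y(x)\to\widehat Y(ra)\cong X(a)\hookrightarrow M(ra+r)\to M(x+2r).
\end{align*}
We have $\lceil (x+2r)/r\rceil=a+2$. The composite $M(ra)\to X(a)\to X(a+2)\to M(ra+3r)$ is a structure morphism of $M$. The composite $X(a)\to M(ra+r)\to M(ra+2r)\to X(a+2)$ is a structure morphism of $X$. Hence $g[2r]f=\eta_{4r}$ and $f[2r]g=\eta_{4r}$.
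\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We start with (2). Let $r=\eps/2$ and define $X$ as in Lemma \ref{discretize}. By the case $m=1$ of that lemma, an extension of $X$ is interleaved with $M$. So $X$ is reduced, by Lemma \ref{constant}. We have $\sup\dim X\leq\sup\dim M$, and $X$ is pointwise finite dimensional if $M$ is q-tame. If $M$ is finitely presentable, then $X$ is a quotient of $a\mapsto M(ra)$, which is a quotient of a finite sum of modules $\Pp_{\lceil g/r\rceil}$. So $X$ is then finitely presentable.

Apply Lemma \ref{refinement} to $X$ and extend the result from the grid $\frac r{108}\Z^n$. The extension is indecomposable by full faithfulness, and it is $\eps$-interleaved with $M$ by Lemma \ref{discretize}. It has the remaining properties as well.

The condition in (1) is sufficient by (2) and because $\Cst$ is indecomposable. Conversely, suppose that $M$ is not reduced. By Lemma \ref{constant}, any indecomposable at finite distance from $M$ has $\Cst$ as a summand, and so is isomorphic to $\Cst$. If $M$ is a limit of indecomposables, it follows that $d_I(M,\Cst)=0$.
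\end{proof}

\subsection{Creating tops and socles}\label{corners}

\begin{dfn}
A $\Z^n$-module $Y$ is an \emph{$m$-refinement} of $X$ if, for some integer $c$, we have $Y(ma+c)\cong X(a)$ naturally in $a$. A $\Z^n$-module is \emph{cornered} if each of its nonzero direct summands has nonzero top or nonzero socle.
\end{dfn}

An $m$-refinement of an $m'$-refinement is an $mm'$-refinement. Dilations of cornered modules are cornered. A reduced module need not be cornered: the indicator module of a half-space $\{y_1\geq0\}$ has neither top nor socle. We remedy this functorially, so that all summands are handled at the same time.

For $y\in\Z^n$, let $y^+=\max(y,0)$ and $y^-=\min(y,0)$, coordinatewise. For a $\Z^n$-module $K$, define
\[
\rho K(y)=\sum_{z\leq y,\ z^+\neq y^+}\im\varphi_{z,y},\qquad
\rho'K(y)=\bigcap_{z\geq y,\ z^-\neq y^-}\ker\varphi_{y,z}.
\]
Since $y^+$ and $y^-$ are monotone in $y$, these are submodules of $K$. They are additive functors of $K$.

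\begin{lem}\label{rho}
If $K\neq0$, then $\soc(K/\rho K)\neq0$ and $\tp(\rho'K)\neq0$.
\end{lem}

\begin{proof}
Choose $y$ in the support of $K$ with $y^+$ minimal; this is possible since $y^+\geq0$. The points $z\geq y$ with $z^+=y^+$ lie in the finite box $[y,y^+]$. We may thus assume that $K(z)=0$ for all $z>y$ with $z^+=y^+$. By minimality, $\rho K(y)=0$. For $z>y$, either $K(z)=0$, or $z^+\neq y^+$ and $\varphi_{y,z}$ maps into $\rho K(z)$. Hence the socle of $K/\rho K$ at $y$ is $K(y)\neq0$.

For the second claim, choose $y$ in the support with $y^-$ maximal. Using the finite box $[y^-,y]$, we may assume that $K(z)=0$ for all $z<y$ with $z^-=y^-$. By maximality, $\rho'K(y)=K(y)$. For $z<y$, either $K(z)=0$, or $z^-\neq y^-$ and $\varphi_{z,y}$ vanishes on $\rho'K(z)$. Hence the top of $\rho'K$ at $y$ is $K(y)\neq0$.
\end{proof}

\begin{lem}\label{cornered}
Every reduced $\Z^n$-module $X$ has a cornered $4$-refinement that is a subquotient of $X^{(4)}$.
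\end{lem}

\begin{proof}
\emph{Define two functors.} For any $\Z^n$-module $X$, let
\[
K_X=\ker\big(\eta_1:X^{(2)}\to X^{(2)}[1]\big),\qquad Q_X=\coker\big(\eta_1:X^{(2)}[-1]\to X^{(2)}\big).
\]
Let $\Phi X=X^{(2)}/\rho K_X$, and let $\Psi X\subseteq X^{(2)}$ be the preimage of $\rho'Q_X$. Both constructions are additive functors. Since $K_X(2a)=0$ and $Q_X(2a+1)=0$, we have
\[\Phi X(2a)=X(a)=\Psi X(2a+1).\]
So $\Phi X$ and $\Psi X$ are $2$-refinements of $X$, and $\Psi\Phi X$ is a $4$-refinement and a subquotient of $X^{(4)}$.

\smallskip
\emph{The functors are fully faithful.} Let $a=\lfloor y/2\rfloor$. The map $\Phi X(2a)\to\Phi X(y)$ is surjective, so a morphism out of $\Phi X$ is determined by its restriction to $2\Z^n$. The restriction of $\Phi f$ is $f$. Hence $\Phi$ is fully faithful. The same holds for $\Psi$, since $\Psi X(y)\to\Psi X(2a+1)$ is injective.

\smallskip
\emph{The module $\Psi\Phi X$ is cornered.} Let $X$ be reduced. A nonzero summand of $\Psi\Phi X$ has the form $\Psi\Phi X'$, with $X'$ a nonzero summand of $X$.

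Suppose first that $K_{X'}\neq0$. Then $\Phi X'$ contains $K_{X'}/\rho K_{X'}$, and so has nonzero socle by Lemma \ref{rho}. For every module $Y$ we have $\soc Y(a)\subseteq\soc\Psi Y(2a+1)$. Hence $\soc\Psi\Phi X'\neq0$.

Suppose now that $K_{X'}=0$. Then $Y=\Phi X'$ equals $(X')^{(2)}$, and all the maps $X'(a)\to X'(a+1)$ are injective. They cannot all be bijective. If they were, then for $a\leq b\leq a+k$ both composites of two consecutive maps in
\[X'(a)\to X'(b)\to X'(a+k)\to X'(b+k)\]
would be isomorphisms. All structure morphisms of $X'$ would then be isomorphisms, so $X'$ would be constant, whereas $X$ is reduced. Thus some map $Y(b-1)\to Y(b)$ is not surjective, that is, $Q_Y(2b)\neq0$. The module $\Psi Y$ surjects onto $\rho'Q_Y$, so it has nonzero top by Lemma \ref{rho}.
\end{proof}

\subsection{Marking subspaces}\label{marking}

The next lemma forces endomorphisms to act by scalars on tops and socles. The scalars are still allowed to vary from point to point.

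\begin{lem}\label{mark}
Let $n\geq2$ and let $Z$ be a $\Z^n$-module. There is a subquotient $N$ of $Z^{(9)}$ with $N(9a+4)=Z(a)$, naturally in $a$, such that restriction $\End(N)\to\End(Z)$ is injective, and every endomorphism in its image acts by a scalar on each space $\tp Z(a)$ and by a scalar on each space $\soc Z(a)$.
\end{lem}

\begin{proof}
For every $a$, apply Lemma \ref{rigid} to $\tp Z(a)$, and let $U_{a,0},\dots,U_{a,4}\subseteq Z(a)$ be the preimages of the five subspaces. Apply it also to $\soc Z(a)$, obtaining subspaces $W_{a,0},\dots,W_{a,4}$.

\smallskip
\emph{Define $N$.} Write a point of $\Z^n$ as $y=9a+r$ with $r\in\{0,\dots,8\}^n$. Let $r^*=8-r$ and $|r|=r_1+\dots+r_n$. Define subspaces of $Z^{(9)}(y)=Z(a)$ by
\[
U(y)=\begin{cases}\rad Z(a)&|r|<4,\\ U_{a,r_1}&|r|=4,\\ Z(a)&|r|>4,\end{cases}
\qquad\quad
W(y)=\begin{cases}0&|r^*|>4,\\ W_{a,r^*_1}&|r^*|=4,\\ \soc Z(a)&|r^*|<4.\end{cases}
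\]
For fixed $a$, both increase with $r$, because $r<r'$ implies $|r|<|r'|$. For $a<a'$, the map $Z(a)\to Z(a')$ has image in $\rad Z(a')$ and vanishes on $\soc Z(a)$. Hence $U$ and $W$ are submodules of $Z^{(9)}$. Since $|r|+|r^*|=8n\geq16$, at each point $W(y)=0$ or $U(y)=Z(a)$. So $W\subseteq U$, and we let $N=U/W$. At $r=(4,\dots,4)$ we have $|r|=|r^*|=4n>4$, which gives $N(9a+4)=Z(a)$.

\smallskip
\emph{Compute endomorphisms.} Let $g\in\End(N)$ and let $f_a=g_{9a+4}$. There are three cases.

If $|r|\leq4$, then $r\leq(4,\dots,4)$, and $N(9a+r)\to N(9a+4)$ is the inclusion of $U(9a+r)$ in $Z(a)$. So $f_a$ preserves this subspace and restricts to $g_{9a+r}$ on it.

If $|r^*|\leq4$, then $r\geq(4,\dots,4)$, and $N(9a+4)\to N(9a+r)$ is the quotient by $W(9a+r)$. So $f_a$ preserves this subspace and induces $g_{9a+r}$ on the quotient.

In the remaining region, $5\leq|r|\leq8n-5$, the module $N$ has value $Z(a)$ and identity structure morphisms. Any $r\neq(4,\dots,4)$ in this region can be moved one step closer to $(4,\dots,4)$ without leaving it: decrease a coordinate larger than $4$ if $|r|>4n$, and increase a coordinate smaller than $4$ otherwise. (Here we use $4n+1\leq 8n-5$.) So $g_{9a+r}=f_a$ throughout the region.

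Thus $f$ determines $g$. Since $n\geq2$, each of the values $0,\dots,4$ occurs as $r_1$ for some $r$ with $|r|=4$. Hence $f_a$ preserves all $U_{a,j}$, and similarly all $W_{a,j}$. The claim follows from the choice of these subspaces.
\end{proof}

\subsection{Proof of the Refinement Lemma}\label{proofref}

The strategy is to add a family of modules supported on vertices and edges of the grid, whose only role is to make all the scalars in Lemma \ref{mark} equal.

\begin{proof}[Proof of Lemma \ref{refinement}]
Let $X'$ be the cornered $4$-refinement of $X$ given by Lemma \ref{cornered}, and let $Y=(X')^{(3)}$. Then $Y$ is cornered. Its top and socle vanish on $\Lambda=3\Z^n+1$, and its restriction to $\Lambda$ is $X'$.

\smallskip
\emph{Add a connecting module.} If $X$ is finitely presentable, then $\tp Y$ and $\soc Y$ are finitely generated and have zero structure morphisms between distinct points, so they have finite support. In this case, let $\Gamma=\{-m,\dots,m\}^n$ contain both supports. Otherwise let $\Gamma=\Z^n$. Put $\Omega=\Gamma\setminus\Lambda$.

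Any point of $\Omega$ can be joined to $0$ by unit steps inside $\Omega$. Indeed, hold fixed a coordinate that is not congruent to $1$ modulo $3$, move the other coordinates to $0$, and then move the first one to $0$. The last step stays in $\Omega$ because $n\geq2$.

For $b=a$ or $b=a+e_i$, let $T_{a,b}$ be the indicator module of $\{a,b\}$, with $\varphi_{a,b}$ the identity. Its top is $\kk$ at $a$, its socle is $\kk$ at $b$, and its endomorphism ring is $\kk$. Let $T$ be the direct sum of all $T_{a,b}$ with $a,b\in\Omega$, and let
\[Z=Y\oplus T.\]
We have $\dim T(a)\leq2n+1$ for all $a$, and $\rad\rad T=0$. Since $T$ vanishes on $\Lambda$, the module $Z$ is a $3$-refinement of $X'$.

Let $N$ be obtained from $Z$ by Lemma \ref{mark}. It is a refinement of $X$ by the factor $4\cdot3\cdot9=108$. After a translation, $N(108a)\cong X(a)$. The module $N$ is a subquotient of a dilation of $Y\oplus T$, and $Y$ is a subquotient of a dilation of $X$. This gives the dimension bound and the finiteness statements. Also $N\neq0$, since $T\neq0$.

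\smallskip
\emph{All scalars agree.} Let $f\in\End(Z)$ be the restriction of an endomorphism of $N$. Outside $\Omega$, the top and socle of $Z$ vanish. For $a\in\Omega$ both are nonzero, because of the summand $T_{a,a}$. So $f$ acts on $\tp Z(a)$ and $\soc Z(a)$ by well-defined scalars $\lambda_a$ and $\mu_a$.

For each summand $T_{a,b}$, the composite
\[T_{a,b}\hookrightarrow Z\xrightarrow{\ f\ }Z\twoheadrightarrow T_{a,b}\]
is a scalar. Taking tops shows that this scalar is $\lambda_a$, and taking socles shows that it is $\mu_b$. Thus $\lambda_a=\mu_a$ for all $a\in\Omega$, and $\lambda_a=\mu_{a+e_i}$ whenever $a,a+e_i\in\Omega$. As $\Omega$ is connected, all of these scalars have one common value.

\smallskip
\emph{The module $N$ is indecomposable.} Let $e\in\End(Z)$ be the restriction of an idempotent of $N$. Its common scalar is $0$ or $1$. Replacing the idempotent by its complement if necessary, we may assume that the scalar is $0$. Then $Z'=\im e$ is a summand of $Z$ with zero top and zero socle. In particular,
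\[Z'=\rad\rad Z'\subseteq\rad\rad Z=\rad\rad Y\subseteq Y.\]
So $Z'$ is a summand of $Y$, with retraction $e|_Y$. Since $Y$ is cornered, $Z'=0$. Thus $e=0$, and the idempotent of $N$ is zero because restriction is injective.
\end{proof}

\section{Decomposables are $\sigma$-porous}\label{porous}

The following lemma is a quantitative counterpart of \cite[Theorem B]{BS}. Like that theorem, it rests on the fact that a small shift does not change the restriction of an extension to its grid. By working with idempotents, we avoid any appeal to a decomposition theorem.

\begin{lem}\label{robust}
Let $N$ be an indecomposable $\Z^n$-module, let $\widehat N$ be its extension from the grid $h\Z^n$, and let $0\leq\delta<h/4$. If $A\oplus B$ is $\delta$-interleaved with $\widehat N$, then $A$ or $B$ is $4\delta$-trivial. Moreover, $d_I(\widehat N,0)\geq h/2$.
\end{lem}

\begin{proof}
The module $\widehat N$ is constant on each cube $ha+[0,h)^n$. Thus, for $0\leq s<h$, a morphism $u:\widehat N\to\widehat N[s]$ restricts on $h\Z^n$ to an endomorphism $\bar u$ of $N$, and $\bar u=0$ implies $u=0$. We have $\bar\eta_s=1\neq 0$, which proves the last claim. If $v:\widehat N\to\widehat N[s']$ with $s'\geq0$ and $s+s'<h$, then $v_{ha+s}=v_{ha}$ by naturality. Hence $\overline{v[s]u}=\bar v\bar u$.

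Let $f:\widehat N\to(A\oplus B)[\delta]$ and $g:A\oplus B\to\widehat N[\delta]$ form an interleaving, and let $e$ be the idempotent of $A\oplus B$ with image $A$. We omit shifts of morphisms from the notation. The morphism $u=gef:\widehat N\to\widehat N[2\delta]$ satisfies
\[uu=ge(fg)ef=ge\,\eta_{2\delta}\,ef=\eta_{2\delta}\,u.\]
Since $4\delta<h$, it follows that $\bar u$ is idempotent, so $\bar u\in\{0,1\}$. Exchanging $A$ and $B$ replaces $u$ by $\eta_{2\delta}-u$, so we may assume that $u=0$. Then $0=fug=\eta_{2\delta}\,e\,\eta_{2\delta}=\eta_{4\delta}\,e$. This says that $A$ is $4\delta$-trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $\tau>0$, let $D_\tau\subseteq\mathcal X$ consist of those $L$ for which either $d_I(L^\circ,0)=0$, or $d_I(L^\circ,A\oplus B)=0$ for some $A$ and $B$, neither of which is $\tau$-trivial. This is well defined by Lemma \ref{constant}. The exceptional set is $\bigcup_{j\geq1}D_{1/j}$, so it suffices to show that $D_\tau$ is $\frac1{1728}$-porous.

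Let $M\in\mathcal X$ and $0<r\leq\tau$. Apply Theorem \ref{A}(2) to $M^\circ$ with $\eps=r/2$. In case (a), where $M$ is reduced, apply it instead to a finitely presentable module within $r/4$ of $M$. We obtain an indecomposable $N$ with $d_I(M^\circ,N)\leq3r/4$ that is an extension from the grid $h\Z^n$, with $h=r/432$. It is reduced by Lemma \ref{constant}. The module $M'=(I(M)\otimes\Cst)\oplus N$ belongs to $\mathcal X$ and is within $3r/4$ of $M$. So the open ball of radius $h/4=r/1728$ around $M'$ lies in the open ball of radius $r$ around $M$.

Let $L$ be in the smaller ball. By Lemma \ref{constant}, $d_I(L^\circ,N)<h/4$. By Lemma \ref{robust}, $d_I(L^\circ,0)>0$. If $d_I(L^\circ,A\oplus B)=0$, then $A\oplus B$ is $\delta$-interleaved with $N$ for some $\delta<h/4$. By Lemma \ref{robust} again, $A$ or $B$ is $4\delta$-trivial, and $4\delta<\tau$. Hence $L\notin D_\tau$.
\end{proof}

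\section{Consequences}\label{consequences}

\begin{proof}[Proof of Corollary \ref{generic}]
By \cite[Theorem 1.1]{BGS}, two q-tame modules are isomorphic in the observable category if and only if they are at distance zero, and the resulting extended metric space is complete. Any module at distance zero from a q-tame module is q-tame, as are its summands. So a q-tame module is metrically indecomposable exactly when it is indecomposable in the observable category. For q-tame $M$, the space $I(M)$ is finite dimensional, since $\lim M\to\colim M$ factors through a structure morphism of finite rank. Porous sets are nowhere dense, so the claim follows from Theorem \ref{B}(b) and the Baire category theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose a strictly increasing map $s:\Z\to\R$, unbounded in both directions, whose image contains every coordinate of every label in a finite presentation of $M$. Then $M\cong s_*X$ for a finitely presentable $\Z^n$-module $X$. This module is reduced, because its support is bounded below. Let $N$ be the finitely presentable indecomposable given by Lemma \ref{refinement}, and fix a finite presentation matrix for it.

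For $t\geq0$, define
\[\sigma_t(j)=s(\lceil j/108\rceil)+tj,\qquad N_t=(\sigma_t)_*N.\]
The module $N_t$ is presented by the same matrix as $N$, with each label $y$ replaced by $\sigma_t(y)=\sigma_0(y)+ty$. For $t>0$ the map $\sigma_t$ is strictly increasing, so $N_t$ is indecomposable. For $t=0$ we have $\sigma_0^\flat=108\,s^\flat$. Hence $N_0(x)=N(108\,s^\flat x)\cong X(s^\flat x)\cong M(x)$, naturally in $x$.
\end{proof}

We recall the definition of $d_I^p$ from \cite{BL}. Let $\hat d^{\,p}_I(M,N)$ be the infimum of the $\ell^p$-distance between the labels of two presentation matrices of $M$ and $N$ that have the same underlying matrix. Then $d_I^p$ is the largest extended pseudometric bounded above by $\hat d_I^{\,p}$. It is shown in \cite{BL} that $d_I^\infty=d_I$. Since $\hat d_I^{\,\infty}\leq\hat d_I^{\,p}$, this gives $d_I\leq d_I^p$.

\begin{proof}[Proof of Corollary \ref{presentation}]
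In Theorem \ref{C}, we have $d_I^p(M,N_t)=O(t)$. So the indecomposables are dense, and therefore so are the $\eps$-indecomposables. By \cite[Theorem B]{BS}, the $\eps$-indecomposables form an open subset of the finitely presentable modules for $d_I$. As $d_I\leq d_I^p$, this subset is also open for $d_I^p$.
\end{proof}

\appendix

\section{Proofs of standard results}\label{standard}

\begin{proof}[Proof of Lemma \ref{constant}]
The functor $I$ is additive, and $I(V\otimes\Cst)=V$. There are canonical identifications $I(M[s])=I(M)$, under which $I(\eta_s)$ is the identity.

Choose a section $I(M)\to\lim M$ and a retraction $\colim M\to I(M)$. They define morphisms $I(M)\otimes\Cst\to M\to I(M)\otimes\Cst$ whose composite is the identity. The first of these induces the identity on $I$, so its complement $M^\circ$ satisfies $I(M^\circ)=0$. A module with a summand $\Cst$ has $I\neq0$. This proves the first two claims.

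Let $(f,g)$ be a $\delta$-interleaving between $M$ and $N$. Then $I(f)$ is an isomorphism. Since $I$ vanishes on the reduced parts, the block of $f$ between the constant parts is an isomorphism. Row and column operations, that is, automorphisms of $N$ and $M$, therefore make $f$ block diagonal. Transform $g$ by the inverse automorphisms, so that $(f,g)$ remains an interleaving. The blocks of $f$ and $g$ between the reduced parts now form a $\delta$-interleaving of $M^\circ$ and $N^\circ$. The converse follows by taking direct sums.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
The finite dimensional case is classical; compare \cite{Br}. Assume $V\neq0$ and let $v_1,\dots,v_d$ be a basis. Let $V_0=\kk v_1$. Let $V_1$ and $V_2$ be spanned by the $v_i$ with $i$ odd and with $i$ even, respectively. Let $V_3$ and $V_4$ be spanned by the $v_i+v_{i+1}$, for $i<d$, with $i$ odd and with $i$ even, respectively. Each of $V_1,V_2$ meets each of $V_3,V_4$ trivially.

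Let $f$ preserve all five subspaces. After subtracting a scalar, $f(v_1)=0$. If $f(v_i)=0$, then $f(v_{i+1})=f(v_i+v_{i+1})$ lies in one of $V_1,V_2$ and in one of $V_3,V_4$, so it is zero. By induction, $f=0$.

For infinite dimension we use the main theorem of \cite{GM}. It states that, if $R$ is a nonzero commutative ring, $\lambda$ is an infinite cardinal, and $A$ is an $R$-algebra with at most $\lambda$ generators, then there is a free $A$-module of rank $\lambda$ with four $R$-submodules such that the algebra of $R$-endomorphisms preserving all four is $A$. Take $R=A=\kk$ and $\lambda=\dim V$, and repeat one of the subspaces.
\end{proof}

\end{document}
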